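\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\kz}{\mathbb{C}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\lmp}{\lambda^+_{\min}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arth}{artanh}
\DeclareMathOperator{\erfc}{erfc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

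\title{An elementary proof of the trace formula for quantum graphs with
general self adjoint boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the trace formula of Bolte and Endres for self adjoint
Laplacians on compact metric graphs, in its conditionally and its absolutely
convergent form and under the original hypotheses. Eigenvalues are counted on
the real axis with the Fourier series of the sawtooth function, and the trace
formula follows by an integration by parts. We use neither the argument
principle, nor analytic perturbation theory, nor an a priori Weyl law. The
argument also shows that the restriction on the edge lengths affects the
identity itself only through the contribution of the wave number zero.
\end{abstract}

\section{Introduction}
The spectrum of a Laplacian on a compact metric graph is tied to the periodic
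orbits of the graph by an exact identity. Roth \cite{Roth} found it for the heat
kernel with Kirchhoff conditions. Kottos and Smilansky \cite{KoSm} derived it
for the spectral density and made it a basic tool in quantum chaos, see
\cite{GnSm}. Rigorous versions for boundary conditions whose S-matrix does not
depend on the wave number $k$ are given in \cite{KuNo,KPS,Winn} and
\cite[Section~3.7]{BK}.

General self adjoint boundary conditions have a Robin part, and then the
S-matrix depends on $k$. The trace formula for this case is due to Bolte and
Endres \cite[Theorems~5.3 and~5.4]{BE}, see also \cite{BEproc}. They apply the
argument principle to the secular determinant $F(k)=\det(\eins-U(k))$, and this
needs considerable preparation. The spectral sum is controlled by a Weyl law,
obtained by bracketing. The orders of the zeros of $F$ are found from analytic
branches of the eigenphases of $U(k)$. The vertical sides of the contour are
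placed by comparing $F$ with an almost periodic function. Finally, $F'/F$ is
expanded separately above and below the real axis, and the contours are brought
back to the axis. As far as we know, theirs is still the standard proof in this
generality. The recent account \cite[Section~4]{Ber} refers to it for general
boundary conditions, and likewise uses analytic eigenphases and the argument
principle in the $k$-independent case.

Our aim is to show that none of these steps is necessary. We take the function
\begin{equation}
\label{intro}
 \cN(k)=\frac{1}{2\pi\ui}\int_0^k\tr\bigl(U^{-1}U'\bigr)\,\ud k'
 +\frac1\pi\sum_{n=1}^\infty\frac{\im\tr U(k)^n}{n}\ ,\qquad k\in\rz\ ,
\end{equation}
as the starting point and check directly that it is a staircase whose steps are
the spectral multiplicities. The series in \eqref{intro} is a finite sum of
sawtooth series, so its partial sums are uniformly bounded. It can therefore be
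integrated term by term against the derivative of a test function, and the
result is the trace formula.

Expressions such as \eqref{intro} for the counting function are not new. They go
back to Kottos and Smilansky \cite{KoSm}, who obtained them from boundary values
of $\log F$. A rigorous version without Robin part is
\cite[Theorem~3.7.5]{BK}, where multiplicities again come from analytic
eigenphases, and the case of a single unitary matrix is treated in
\cite[Section~2.1]{BG}. Counting the passages of eigenvalues through one by
means of a quadratic form is the crossing form method known from the Maslov
index \cite{RS}. Our contribution is to observe that one local, first order
computation (Proposition~\ref{prop:step}) establishes the staircase for every
self adjoint realisation, and that this replaces all of the preparation listed
above.

Section~\ref{sec:prelim} fixes the setting, and section~\ref{sec:S} derives the
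few properties of the S-matrix that we need. The staircase is the subject of
section~\ref{sec:spec}. In section~\ref{sec:TF} we prove the two trace formulae
of \cite{BE} (Theorems~\ref{thm:TF1} and~\ref{thm:TF2}), specialise them to the
heat kernel, and then remove the restriction on the edge lengths
(Theorem~\ref{thm:short}). Section~\ref{sec:concl} contains concluding remarks.
No result of \cite{BE} is used in the proofs.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Metric graphs}
Let $\Gamma$ be a finite graph whose edges $e=1,\dots,E$ are intervals
$[0,l_e]$. Loops and multiple edges are permitted. The total length is
$\cL=\sum_e l_e$ and the shortest length is $l_{\min}$. We label the end $x=0$
of the edge $e$ by $e$ and the end $x=l_e$ by $e+E$, and set $l_{e+E}=l_e$. The
end opposite to $j$ is called $\bar\jmath$. The label $j$ also stands for the
directed edge that runs from $j$ to $\bar\jmath$.

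\begin{defn}
A \emph{closed path} of topological length $n$ is a sequence $(j_1,\dots,j_n)$
such that, for each $i$ modulo $n$, the ends $\bar\jmath_i$ and $j_{i+1}$ lie at
the same vertex. Its class $p$ under cyclic shifts is a \emph{periodic orbit},
of length $l_p=l_{j_1}+\dots+l_{j_n}$. These classes form the set $\cP_n$, and
$\cP=\bigcup_{n\geq1}\cP_n$.
\end{defn}

If $p\in\cP_n$ is the $r_p$-fold repetition of a primitive orbit, it consists of
$n/r_p$ closed paths. Clearly $\#\cP_n\leq(2E)^n$.

\subsection{Quantum graphs}
For $f=(f_1,\dots,f_E)\in\bigoplus_e H^2(0,l_e)$ let $f_{bv}\in\kz^{2E}$ be the
vector of its values at the edge ends, and $f'_{bv}$ the vector of its inward
derivatives. We use the standard description of the self adjoint realisations of
$-\Delta f=-f''$, see \cite{KoSc,Kuch}: their domains are given by conditions
\begin{equation}
\label{bc}
 Af_{bv}+Bf'_{bv}=0\ ,\qquad A=P+L\ ,\quad B=Q=\eins-P\ ,
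\end{equation}
where $P$ is an orthogonal projector on $\kz^{2E}$ and $L=L^*=QLQ$. As in
\cite{BE} the conditions are local, i.e., $P$ and $L$ are block diagonal with
respect to the vertices. We put $\lambda_{\max}=\|L\|$ and denote the smallest
positive eigenvalue of $L$ by $\lmp$, with $\lmp=\infty$ if there is none.

The positive eigenvalues of $-\Delta$ are written $k_j^2$, $j\geq1$, with
$k_j>0$ and multiplicities $g_j$. In addition, $k_0=0$ and
$g_0=\dim\ker\Delta$. Negative eigenvalues do not enter the trace formula.

\section{The S-matrix}
\label{sec:S}
The S-matrix of \eqref{bc} is $S(k)=-(A+\ui kB)^{-1}(A-\ui kB)$. In an
orthonormal basis of common eigenvectors of $P$ and $L$ it is diagonal. It equals
$-1$ on $\ran P$, and on the $\lambda$-eigenspace of $L$ in $\ran Q$ it equals
\begin{equation}
\label{slambda}
 s_\lambda(k)=\frac{k+\ui\lambda}{k-\ui\lambda}\qquad(s_0=1)\ .
\end{equation}
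Hence $S$ is rational, bounded at infinity and unitary on all of $\rz$. Its poles
are the points $\ui\lambda$, where $\lambda\neq0$ is an eigenvalue of $L$. We
define
\begin{equation*}
 (T(k)a)_j=\ue^{\ui kl_j}a_{\bar\jmath}\ ,\qquad U(k)=S(k)T(k)\ ,\qquad
 F(k)=\det\bigl(\eins-U(k)\bigr)\ ,
\end{equation*}
and write $N$ for the order of $F$ at $k=0$. For real $k$ the matrix $U(k)$ is
unitary, and we shall need the self adjoint matrices
\begin{equation*}
 D=\diag(l_1,\dots,l_{2E})\ ,\qquad M(k)=\frac{2L}{L^2+k^2}\ ,\qquad
 W(k)=D-M(k)\ ,
\end{equation*}
where $M(k)=0$ on $\ker L$.

\begin{lemma}
\label{lem:W}
For real $k$ one has $\tr(U^{-1}U')=\ui\tr W$, and
$\langle a,U'a\rangle=\ui\langle a,Wa\rangle$ whenever $Ua=a$. Moreover, $W$ is
bounded on $\rz$ and
\begin{equation}
\label{Wprop}
 \tr W(k)=2\cL-\frac{\im\tr S(k)}{k}\ ,\qquad W(k)\geq l_{\min}-\frac{2}{\lmp}\ .
\end{equation}
\end{lemma}
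\begin{proof}
From \eqref{slambda} we get $S'=-\ui MS$ and $\im\tr S=k\tr M$. Since
$T'=\ui TD$, it follows that $U'=\ui(UD-MU)$. This gives the first two claims,
because $Ua=a$ implies $U^*a=a$. The non zero eigenvalues
$2\lambda/(\lambda^2+k^2)$ of $M$ are bounded in $k$ and at most $2/\lmp$, which
gives the rest.
\end{proof}

To the orbit $p$ of a closed path $(j_1,\dots,j_n)$ we attach the product
$S_p=\prod_{i=1}^nS_{j_{i+1}\bar\jmath_i}$. By locality, the entry
$U_{j'j}=S_{j'\bar\jmath}\,\ue^{\ui kl_j}$ vanishes unless $j'$ and $\bar\jmath$
lie at the same vertex. Multiplying out the trace therefore yields
\begin{equation}
\label{orbits}
 \frac1n\tr U(k)^n=\sum_{p\in\cP_n}\frac{1}{r_p}\,S_p(k)\,\ue^{\ui kl_p}\ .
\end{equation}

\begin{lemma}
\label{lem:q}
Let $0\leq\im k=\kappa<\lmp$ and
$q(\kappa)=\exp\bigl(2\arth(\kappa/\lmp)-\kappa l_{\min}\bigr)$. Then
\begin{equation*}
 |\tr U(k)^n|\leq2E\,q(\kappa)^n\qquad\text{and}\qquad
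 |S_p(k)\,\ue^{\ui kl_p}|\leq q(\kappa)^n\quad(p\in\cP_n)\ .
\end{equation*}
\end{lemma}
\begin{proof}
For $k=x+\ui\kappa$ we have
$|s_\lambda(k)|^2=(x^2+(\kappa+\lambda)^2)/(x^2+(\kappa-\lambda)^2)$. Thus
$|s_\lambda|\leq1$ if $\lambda\leq0$, and
$|s_\lambda|\leq(\lambda+\kappa)/(\lambda-\kappa)=\ue^{2\arth(\kappa/\lambda)}$
if $\lambda\geq\lmp$. So the norm of $S(k)$, and with it each entry, is at most
$\ue^{2\arth(\kappa/\lmp)}$. Also $\|T(k)\|\leq\ue^{-\kappa l_{\min}}$ and
$l_p\geq nl_{\min}$.
\end{proof}

\section{The spectrum of the Laplacian}
\label{sec:spec}
In this section $k$ is real, and $m(k)=\dim\ker(\eins-U(k))$.

\subsection{The secular equation}
The following fact is well known \cite{KoSm,KoSc2}. We include its short proof.

\begin{lemma}
\label{lem:sec}
If $k\neq0$, then $m(k)=\dim\ker(-\Delta-k^2)$.
\end{lemma}
\begin{proof}
The solutions of $-f''=k^2f$ on the edges correspond bijectively to the vectors
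$a\in\kz^{2E}$ through
\begin{equation}
\label{waves}
 f_e(x)=a_e\,\ue^{\ui kx}+a_{e+E}\,\ue^{\ui k(l_e-x)}\ .
\end{equation}
Their boundary values are $f_{bv}=(\eins+T)a$ and $f'_{bv}=\ui k(\eins-T)a$.
Hence $Af_{bv}+Bf'_{bv}=(A+\ui kB)(\eins-U)a$, and $A+\ui kB$ is invertible.
\end{proof}

\subsection{The spectral staircase}
Recall that the Fourier series of the $2\pi$-periodic sawtooth function,
\begin{equation}
\label{saw}
 \psi(\theta)=\sum_{n=1}^\infty\frac{\sin n\theta}{\pi n}\ ,\qquad
 \psi(\theta)=\frac12\sgn\theta-\frac{\theta}{2\pi}\quad\text{for }|\theta|<2\pi\ ,
\end{equation}
converges everywhere and has uniformly bounded partial sums
\cite[Chapters~I, II]{Zyg}. Here $\sgn0=0$. If $\ue^{\ui\theta_\alpha(k)}$,
$\alpha=1,\dots,2E$, are the eigenvalues of $U(k)$, the series
\begin{equation}
\label{xi}
 \xi(k):=\sum_{n=1}^\infty\frac{\im\tr U(k)^n}{\pi n}
 =\sum_{\alpha=1}^{2E}\psi\bigl(\theta_\alpha(k)\bigr)
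\end{equation}
therefore has the same two properties, and $|\xi|\leq E$. The function
\eqref{intro} is
\begin{equation}
\label{stair}
 \cN(k)=\frac1{2\pi}\int_0^k\tr W(k')\,\ud k'+\xi(k)\ .
\end{equation}
The next statement is the core of the proof.

\begin{prop}
\label{prop:step}
Let $k_*\in\rz$, and assume that $\langle a,W(k_*)a\rangle>0$ for all non zero
$a\in\ker(\eins-U(k_*))$. Then $F$ has order $m(k_*)$ at $k_*$, and for all $k$
near $k_*$,
\begin{equation}
\label{step}
 \cN(k)=\cN(k_*)+\tfrac12\,m(k_*)\sgn(k-k_*)\ .
\end{equation}
\end{prop}
\begin{proof}
The roots of a monic polynomial depend continuously on its coefficients. We may
hence choose the phases so that
$\theta_\alpha(k)\to\theta_\alpha(k_*)\in[0,2\pi)$ as $k\to k_*$. No other
regularity is required. Lemma~\ref{lem:W} gives $(\det U)'=\ui(\tr W)\det U$, so
that
\begin{equation*}
 \sum_\alpha\bigl(\theta_\alpha(k)-\theta_\alpha(k_*)\bigr)
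 =\int_{k_*}^k\tr W\,\ud k'
\end{equation*}
modulo $2\pi$. Both sides tend to zero as $k\to k_*$, so near $k_*$ they are
equal. When we insert \eqref{saw} into \eqref{stair}, the linear part of the
sawtooth thus cancels the integral, and
\begin{equation}
\label{signs}
 \cN(k)-\cN(k_*)=\frac12\sum_{\alpha:\ \theta_\alpha(k_*)=0}\sgn\theta_\alpha(k)\ .
\end{equation}
This sum has $m(k_*)$ terms.

Let $\theta=\theta_\alpha(k)$ be one of these phases, $v$ a corresponding unit
eigenvector of $U(k)$, and $w$ the orthogonal projection of $v$ onto
$\ker(\eins-U(k_*))$. As $k\to k_*$,
\begin{equation*}
 (\eins-U(k_*))v=(1-\ue^{\ui\theta})v+\bigl(U(k)-U(k_*)\bigr)v\to0\ .
\end{equation*}
Since $\eins-U(k_*)$ is injective on the orthogonal complement of its kernel,
$v-w\to0$ and $\|w\|\to1$. Now $U(k_*)^*w=w$ and Lemma~\ref{lem:W} give
\begin{equation*}
 (\ue^{\ui\theta}-1)\|w\|^2=\bigl\langle w,\bigl(U(k)-U(k_*)\bigr)v\bigr\rangle
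 =\ui(k-k_*)\bigl(\langle w,W(k_*)w\rangle+o(1)\bigr)\ .
\end{equation*}
By the assumption, $\theta/(k-k_*)$ therefore stays between two positive
constants for $k\neq k_*$ near $k_*$. With \eqref{signs} this proves
\eqref{step}. It also shows that in
$F(k)=\prod_\alpha(1-\ue^{\ui\theta_\alpha(k)})$ exactly $m(k_*)$ factors are
comparable in modulus to $|k-k_*|$, while the others have non zero limits. This
determines the order of $F$.
\end{proof}

\begin{cor}
\label{cor:stair}
Let $l_{\min}>2/\lmp$. Then $\cN$ is a step function, with jumps $g_j$ at
$\pm k_j$, $j\geq1$, a jump $N$ at zero, and no others. The sum of the jumps in
an interval of unit length is bounded independently of the interval.
\end{cor}
\begin{proof}
By \eqref{Wprop}, $W$ is positive definite, so Proposition~\ref{prop:step}
applies at every point. The real zeros of $F$ are thus isolated, $\cN$ is
constant between them, and it jumps by $m(k)$ at a zero $k$. We have $m(0)=N$,
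and $m(\pm k_j)=g_j$ by Lemma~\ref{lem:sec}. The last claim holds because
$\tr W$ and $\xi$ in \eqref{stair} are bounded.
\end{proof}

\section{The trace formula}
\label{sec:TF}
We work with the test functions of \cite{BE}.

\begin{defn}
Let $r\geq0$. An even function $h$ belongs to $H_r$ if, for some
$\delta,\eta>0$, it is analytic and $O((1+|k|)^{-1-\eta})$ in the strip
$|\im k|<r+\delta$.
\end{defn}

By Cauchy's inequality $h'$ has the same decay in every narrower strip. In
particular, $h$ and $h'$ are integrable on $\rz$.

The amplitude of a periodic orbit is
\begin{equation}
\label{amp}
 A_p(k)=\frac{l_pS_p(k)-\ui S_p'(k)}{2r_p}\ ,\qquad\text{so that}\qquad
 \frac{\ud}{\ud k}\Bigl(\frac{S_p\,\ue^{\ui kl_p}}{r_p}\Bigr)
 =2\ui A_p\,\ue^{\ui kl_p}\ .
\end{equation}
We use the Fourier transform
$\hat h(x)=\frac1{2\pi}\int_\rz h(k)\ue^{\ui kx}\,\ud k$, for which
$\hat h*\hat A_p$ is the transform of $hA_p$. With
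$\overline A_p(k):=\overline{A_p(-k)}$ for real $k$, the contribution of $p$ to
the trace formula for an even function $h$ is
\begin{equation}
\label{cp}
 c_p:=\bigl(\hat h*\hat A_p\bigr)(l_p)+\bigl(\hat h*\hat{\overline A}_p\bigr)(l_p)
 =\frac1\pi\int_\rz h(k)\re\bigl(A_p(k)\,\ue^{\ui kl_p}\bigr)\,\ud k\ .
\end{equation}

\begin{rem}
These are the quantities of \cite{BE}. There the amplitudes arise from the
expansion $\tr(WU^n)=2\sum_{p\in\cP_n}A_p\ue^{\ui kl_p}$, which is the derivative
of \eqref{orbits}. The bar is to be read as above, so that $\hat{\overline A}_p$
is the complex conjugate of $\hat A_p$. This is the term that their proof
produces and that appears in their heat trace. If orbits are recorded without
the directions of their edges, the corresponding amplitudes are simply added,
and the theorems below remain valid.
\end{rem}

\subsection{From the staircase to periodic orbits}
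The first theorem is \cite[Theorem~5.3]{BE}.

\begin{theorem}
\label{thm:TF1}
Let $-\Delta$ be a self adjoint realisation of the Laplacian on $\Gamma$ with
$l_{\min}>2/\lmp$, and let $h\in H_r$ for some $r\geq0$. Then
\begin{equation}
\label{TF}
\begin{split}
 \sum_{j\geq0}g_j\,h(k_j)
 &=\cL\,\hat h(0)+\bigl(g_0-\tfrac12N\bigr)h(0)
   -\frac1{4\pi}\int_\rz h(k)\,\frac{\im\tr S(k)}{k}\,\ud k\\
 &\quad+\sum_{n=1}^\infty\sum_{p\in\cP_n}
   \Bigl[\bigl(\hat h*\hat A_p\bigr)(l_p)
   +\bigl(\hat h*\hat{\overline A}_p\bigr)(l_p)\Bigr]\ .
\end{split}
\end{equation}
The sum over $j$ and the sum over $n$ converge absolutely. Each $A_p$ is
meromorphic with poles among those of $S$, and is given by a convergent power
series in $1/k$ for $|k|>\lambda_{\max}$.
\end{theorem}
\begin{proof}
The claims about $A_p$ hold because $S$ is rational, bounded at infinity and
free of poles in $|k|>\lambda_{\max}$.

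\emph{The identity.} On an interval $I$ of unit length,
$\sup_I|h|\leq\int_I(|h|+|h'|)$. Hence $h$ vanishes at infinity and, by
Corollary~\ref{cor:stair}, the sum over $j$ converges absolutely. By the same
corollary and \eqref{stair}, the bounded function $\xi$ has the jumps of $\cN$,
and has the derivative $-\tr W/2\pi$ between them. An integration by parts gives
\begin{equation}
\label{pre}
 \frac N2\,h(0)+\sum_{j\geq1}g_j\,h(k_j)
 =\frac1{4\pi}\int_\rz h\tr W\,\ud k-\frac12\int_\rz h'\,\xi\,\ud k\ .
\end{equation}
On the other hand, \eqref{amp}, \eqref{cp} and \eqref{orbits} show that
\begin{equation}
\label{cparts}
 c_p=-\frac{1}{2\pi r_p}\int_\rz h'\im\bigl(S_p\,\ue^{\ui kl_p}\bigr)\,\ud k\ ,
 \qquad
 \sum_{p\in\cP_n}c_p=-\frac1{2\pi n}\int_\rz h'\im\tr U^n\,\ud k\ .
\end{equation}
The series \eqref{xi} converges boundedly and $h'$ is integrable. By dominated
convergence, the last term in \eqref{pre} therefore equals
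$\sum_n\sum_{p\in\cP_n}c_p$. Inserting $\tr W$ from \eqref{Wprop} and adding
$(g_0-\frac12N)h(0)$ to both sides, we obtain \eqref{TF}.

\emph{Absolute convergence in $n$.} Let $0<\kappa<\min\{r+\delta,\lmp\}$, and
let $\phi$ be analytic and bounded on the strip $0\leq\im k\leq\kappa$. On the
real axis $2\ui\im\phi(k)=\phi(k)-\overline{\phi(\bar k)}$. Moving the integrals
of these two terms to $\im k=\kappa$ and $\im k=-\kappa$, respectively, we find
\begin{equation}
\label{shift}
 \Bigl|\int_\rz h'\im\phi\,\ud k\Bigr|\leq C_\kappa\sup_{\im k=\kappa}|\phi(k)|\ ,
 \qquad C_\kappa=\int_\rz|h'(x+\ui\kappa)|\,\ud x<\infty\ .
\end{equation}
For $\phi=\tr U^n$, Lemma~\ref{lem:q} and \eqref{cparts} yield
$|\sum_{p\in\cP_n}c_p|\leq EC_\kappa\,q(\kappa)^n$. Since
$\log q(\kappa)=(2/\lmp-l_{\min})\kappa+O(\kappa^3)$, we have $q(\kappa)<1$ for
small $\kappa>0$.
\end{proof}

Absolute convergence of the full sum over $\cP$ follows from the same estimate.
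As in \cite{BE}, let
\begin{equation*}
 l(\kappa)=\frac{\log(2E)}{\kappa}+\frac2\kappa\arth\frac{\kappa}{\lmp}\ ,
 \qquad0<\kappa<\lmp\ .
\end{equation*}
When $\kappa$ is the point $\sigma$ at which this function is minimal, the next
statement is \cite[Theorem~5.4]{BE}.

\begin{theorem}
\label{thm:TF2}
Suppose that $l_{\min}>l(\kappa)$ for some $\kappa\in(0,\lmp)$, and let
$h\in H_r$ with $r\geq\kappa$. Then \eqref{TF} holds, and the sum over all
periodic orbits converges absolutely.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:TF1} applies because $l(\kappa)>2/\lmp$. For
$\phi=S_p\ue^{\ui kl_p}$, the estimate \eqref{shift}, Lemma~\ref{lem:q} and
\eqref{cparts} give $|c_p|\leq C_\kappa\,q(\kappa)^n$ when $p\in\cP_n$. There
are at most $(2E)^n$ such orbits, and
$2E\,q(\kappa)=\ue^{\kappa(l(\kappa)-l_{\min})}<1$.
\end{proof}

\begin{rem}
Under the hypotheses of Theorem~\ref{thm:TF1} alone the full sum need not
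converge absolutely. Take two loops of unit length at one Kirchhoff vertex. All
entries of $S$ are $\pm\frac12$, so that
$\sum_{p\in\cP_n}|c_p|=2^n|\hat h(n)|$. The function $h(k)=(k^2+b^2)^{-1}$ is in
$H_0$ and has $\hat h(n)=\ue^{-bn}/2b$. The sum diverges for $0<b\leq\log2$.
\end{rem}

\subsection{The trace of the heat kernel}
The function $h(k)=\ue^{-k^2t}$, $t>0$, lies in every $H_r$. For $\lambda\neq0$,
\begin{equation*}
 \int_\rz\frac{\lambda\,\ue^{-k^2t}}{\lambda^2+k^2}\,\ud k
 =\pi\sgn(\lambda)\,\ue^{\lambda^2t}\erfc\bigl(|\lambda|\sqrt t\bigr)\ .
\end{equation*}
Since $\im\tr S=k\tr M$, Theorem~\ref{thm:TF2} contains the heat trace identity
of \cite[Theorem~5.5]{BE}: if $l_{\min}>l(\kappa)$ for some $\kappa$, then
\begin{equation*}
\begin{split}
 \sum_{j\geq0}g_j\,\ue^{-k_j^2t}
 &=\frac{\cL}{\sqrt{4\pi t}}+g_0-\frac N2
 -\frac12\sum_\lambda\sgn(\lambda)\,\ue^{\lambda^2t}\erfc\bigl(|\lambda|\sqrt t\bigr)\\
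 &\quad+2\sum_{p\in\cP}\re\bigl(\hat h*\hat A_p\bigr)(l_p)\ ,
\end{split}
\end{equation*}
where $\lambda$ runs over the non zero eigenvalues of $L$, repeated according to
multiplicity.

\subsection{Graphs with short edges}
This subsection is a supplement and is not needed for the theorems above. In
\cite{BE} the condition $l_{\min}>2/\lmp$ serves to identify the orders of the
zeros of $F$ with spectral multiplicities, see also \cite{BES}.
Proposition~\ref{prop:step}, however, asks for positivity of $W(k)$ only on
$\ker(\eins-U(k))$. For $k\neq0$ this always holds since, as is familiar from
oscillation theory, the crossing form is the squared norm of the eigenfunction.

\begin{lemma}
\label{lem:norm}
Let $k\in\rz\setminus\{0\}$ and $U(k)a=a$, and let $f$ be the function
\eqref{waves}. Then $\langle a,W(k)a\rangle=\|f\|^2$.
\end{lemma}
\begin{proof}
On each edge $k^2|f_e|^2+|f_e'|^2=2k^2(|a_e|^2+|a_{e+E}|^2)$. Integrating this,
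and using Green's identity with \eqref{bc}, we get
\begin{equation*}
 k^2\|f\|^2+\|f'\|^2=2k^2\langle a,Da\rangle\ ,\qquad
 \|f'\|^2-k^2\|f\|^2=\langle f_{bv},Lf_{bv}\rangle\ .
\end{equation*}
Here $f_{bv}=(\eins+T)a=(\eins+S^{-1})a$ and
$|1+s_\lambda^{-1}|^2=4k^2/(\lambda^2+k^2)$, so that
$\langle f_{bv},Lf_{bv}\rangle=2k^2\langle a,Ma\rangle$. Subtracting the two
equations gives the claim.
\end{proof}

\begin{theorem}
\label{thm:short}
Let $-\Delta$ be any self adjoint realisation of the Laplacian on $\Gamma$, with
arbitrary edge lengths. Then $F$ has order $g_j$ at $\pm k_j$ for all $j\geq1$.
For every even $h\in C^1(\rz)$ with $h,h'\in L^1(\rz)$ the identity \eqref{TF}
holds with $N$ replaced by $\nu=\cN(0^+)-\cN(0^-)$. The sum over $j$ converges
absolutely, and the sum over $n$ converges.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:norm}, Proposition~\ref{prop:step} applies at every
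$k_*\neq0$. In particular, the real analytic function $F$ does not vanish
identically, and so it has no zeros in a punctured neighbourhood of the origin.
Thus $\cN$ is constant on either side of the origin, and
Corollary~\ref{cor:stair} remains true with $\nu$ in place of $N$. The proof of
the identity in Theorem~\ref{thm:TF1} used only this corollary and the stated
properties of $h$.
\end{proof}

The derivation of \eqref{signs} did not involve positivity. It shows that $\nu$
is the net number of eigenvalues of $U(k)$ that pass through one in the
anticlockwise sense at $k=0$. This number can differ from $N$. For an interval
of length $l$ with $P=0$ and $L=\lambda\eins$, $\lambda>0$, the eigenvalues of
$U(k)$ are $\pm\ue^{\ui\vartheta(k)}$, where
$\vartheta(k)=kl-2\arctan(k/\lambda)$. Hence $(N,\nu)=(3,1)$ if $l=2/\lambda$,
and $(N,\nu)=(1,-1)$ if $l<2/\lambda$. The condition $l_{\min}>2/\lmp$ is
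therefore sharp for \eqref{TF} as it stands.

\section{Conclusions}
\label{sec:concl}
We have obtained both trace formulae of Bolte and Endres from one local fact,
Proposition~\ref{prop:step}, and the bounded convergence of the sawtooth series.
The bound $|\xi|\leq E$ takes the place of the a priori Weyl law, and it also
removes the need to close a contour. A first order computation at a single point
takes the place of analytic eigenphases. Since Lemma~\ref{lem:sec} holds for both
signs of $k$, no functional equation is required either. The analyticity of the
test function matters only for absolute convergence, through the single estimate
\eqref{shift}.

For graphs with short edges the identity persists, and only the coefficient of
$h(0)$ changes. In that case we have proved convergence of the sum over
topological lengths, but not its absolute convergence. We have also not
revisited the small-$t$ expansion of the heat trace, which is derived in
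\cite{BE} by a separate contour argument.

\end{document}
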